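# Exact coupling of random walks on Polish groups: classification, rates and the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murphy proved that on an Abelian Polish group, two copies of a random walk that can be coupled with positive probability can be coupled with probability one. He bounded their total variation distance by $O(n^{-1/2})$, and exponentially when the displacement has finite order. We determine all Polish groups on which the first statement holds. We also determine all groups and displacements for which each of the two rates holds. In the Abelian case we show that $\sqrt n$ times the distance always converges, and we identify the limit. No moment or absolute continuity assumption is made.

## 1. Introduction

Let $G$ be a Polish group and $\mu$ a Borel probability measure on $G$. Let $S_n=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$. We write convolution as juxtaposition and $x\mu$ for $\delta_x\mu$. Using the total variation norm, put
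$$D_n(x)=D_n^\mu(x)=\|\mu^n-x\mu^n\|\in[0,2].$$
This is nonincreasing in $n$. Define
$$G_p(\mu)=\{x: D_n(x)<2\text{ for some }n\},\qquad G_s(\mu)=\{x:D_n(x)\to0\}.$$
The walks started at $e$ and $x$ can be coupled to agree eventually with positive probability if and only if $x\in G_p$. They can be coupled to agree eventually almost surely if and only if $x\in G_s$ [M, Th].

### Previous results

Following work of Stam [S] and others on the real line, Murphy [M] proved the following. If $D_k(x)<2$ and $x$ commutes with a set of full $\mu^k$-measure, then $D_n(x)=O(n^{-1/2})$, and the decay is exponential when $x$ has finite order. In particular $G_s=G_p$ on Abelian groups. He also showed that equality can fail on a free group.

Call a group *FC-hypercentral* if every nontrivial quotient has a nontrivial finite conjugacy class. Jaworski [J] and Frisch, Hartman, Tamuz and Vahidi Ferdowsi [FHTV] proved that a countable group has the Choquet–Deny property exactly when it is FC-hypercentral. This essentially settles the qualitative coupling question for countable groups, but gives no rates. Dantas and Doucha [DD] recently introduced a stronger qualitative property which, among finitely generated groups, singles out the virtually Abelian ones.

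Bénard and Frisch [BF] recently classified the connected Choquet–Deny Lie groups. Their theorem concerns harmonic functions modulo Haar null sets, and it does not decide total variation questions for singular $\mu$. For example, $SO(3)$ and the real Heisenberg group are Choquet–Deny, but we show that $G_s=G_p$ fails on both.

### New results

The algebraic conditions below refer to $G$ as an abstract group. We write $H'$ for the commutator subgroup of $H$.

**Theorem A.** *For a Polish group $G$ the following are equivalent.*

1. *$G_s(\mu)=G_p(\mu)$ for every $\mu$.*
2. *For every $\mu$, the walk $(S_n)$ has trivial tail $\sigma$-field.*
3. *$G$ is FC-hypercentral and has a finite-index subgroup $H$ with $H'$ countable.*

*In particular, a connected Polish group has these properties if and only if it is Abelian. A compact one has them if and only if it is virtually Abelian.*

**Theorem B.** *Let $G$ be any Polish group and let $x\in G$.*

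1. *Suppose that $x$ has a finite conjugacy class, or that $G$ has a finite-index subgroup $H$ with $H'$ finite. Then $D_n^\mu(x)=O(n^{-1/2})$ for every $\mu$ with $x\in G_p(\mu)$.*
2. *In all other cases there is no universal rate. For every positive sequence $r_n\to0$ there is a countably supported $\mu$ with $x\in G_p(\mu)$ and $\limsup_n D_n^\mu(x)/r_n=\infty$.*
3. *$D_n^\mu(x)$ decays exponentially for every $\mu$ with $x\in G_p(\mu)$ if and only if $x$ has finite order and a finite conjugacy class.*

Murphy's bounds follow by applying Theorem B to $\mu^k$ on the centralizer of $x$. On the integer Heisenberg group, the two theorems show that a possible coupling can always be made successful, but that for noncentral $x$ it can be arbitrarily slow.

Now let $G$ be Abelian, written additively. Let $L_0^2(\mu)$ be the space of real square-integrable functions of mean zero. Let $\mathcal A$ be the closed subspace of those $a$ such that, for every $k$, there is a Borel function $A_k$ with
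$$a(X_1)+\dots+a(X_k)=A_k(S_k)\quad\text{a.s.}$$

**Theorem C.** *Let $G$ be an Abelian Polish group and let $\mu$ be arbitrary. There is a homomorphism $x\mapsto a_x$ from $G_s(\mu)$ to $\mathcal A$ such that*
$$\lim_{n\to\infty}\sqrt n\,D_n(x)=\sqrt{2/\pi}\;\|a_x\|_2 .$$
*It is characterized by the following property: for all $a\in\mathcal A$ and $k\ge1$,*
$$A_k(s+x)-A_k(s)=\langle a,a_x\rangle\quad\text{for }(\mu^k\wedge\delta_{-x}\mu^k)\text{-almost every }s.\tag{1.1}$$

For a walk on $\mathbb Z$ with span one and variance $\sigma^2$, this gives the classical Gaussian constant, with $\|a_x\|_2=|x|/\sigma$. The new point is that the limit exists, and comes from a Hilbert norm, for every law, including singular and heavy-tailed ones.

## 2. Preliminaries

### Tail events

We have $D_n(xy)\le D_n(x)+D_n(y)$ and $D_n(x^{-1})=D_n(x)$, so $G_s$ is a subgroup.

Let $P_g$ be the law of $(gS_n)_{n\ge0}$ and let $\mathcal T$ be the tail $\sigma$-field on path space. We use the standard fact that $x\in G_s$ if and only if $P_x=P_e$ on $\mathcal T$ (see [Th] and [M, §6]).

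For $A\in\mathcal T$, let $f_n(g)$ be the probability of $A$ for the walk started from $g$ at time $n$. Then
$$f_0(g)=P_g(A),\qquad f_n(g)=\int f_{n+m}(gy)\,\mu^m(dy),\qquad f_n(S_n)\to 1_A\ \text{ a.s.}$$
The middle identity gives $|f_n(gz)-f_n(g)|\le D_m(z)/2$ for all $m$. Hence
$$f_n(gz)=f_n(g)\qquad(g\in G,\ z\in G_s).\tag{2.1}$$
It also gives $|P_x(A)-P_e(A)|<1$ for $x\in G_p$. If $\mathcal T$ is trivial under $P_e$, then by translation it is trivial under $P_x$, and so $P_x=P_e$ on $\mathcal T$. This proves **(2)⇒(1) in Theorem A**.

### Algebraic facts

A group is FC-hypercentral exactly when its transfinite upper FC-central series $(F_\alpha)$ exhausts it. Here $F_{\alpha+1}/F_\alpha$ consists of the elements of $G/F_\alpha$ with finite conjugacy class.

**(G1)** FC-hypercentrality passes to subgroups and quotients. Finitely generated FC-hypercentral groups are virtually nilpotent (McLain and Duguid–McLain; see [FHTV, §1]).

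**(G2)** A nontrivial normal subgroup $N$ of an FC-hypercentral group $G$ contains a nontrivial element with finite $G$-conjugacy class. Indeed, the least $\alpha$ with $N\cap F_\alpha\ne\{e\}$ is a successor $\beta+1$, and $N\cap F_\alpha$ embeds equivariantly in $F_\alpha/F_\beta$.

**(G3)** If $\Sigma$ is a submonoid of an FC-hypercentral group, then $\Sigma\Sigma^{-1}$ is a subgroup. Indeed, for $a,b\in\Sigma$, polynomial growth of $\langle a,b\rangle$ forces two distinct positive words of equal length in $a,b$ to have the same value. Cancelling their common prefix gives $a^{-1}b\in\Sigma\Sigma^{-1}$.

**(G4)** (B. H. Neumann [N1].) A group whose conjugacy classes have bounded finite size has finite commutator subgroup. No group is a finite union of cosets of subgroups of infinite index.

### Topological facts

By Baire's theorem, an $F_\sigma$ subgroup of countable index in a Polish group is open. Conversely, open subgroups have countable index. Therefore
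$$\Delta=\{g: g\text{ has a countable conjugacy class}\}=\{g:C_G(g)\text{ is open}\}.$$
This is a normal subgroup. It is $F_\sigma$, because $\Delta=\bigcup_iC_G(U_i)$ for a countable base $(U_i)$ at $e$.

**Lemma 2.1.** *Let $G$ and $H$ be Polish groups.*

*(a) If $G$ has a finite-index subgroup with countable (respectively finite) commutator subgroup, then it has an open normal such subgroup.*

*(b) Suppose all conjugacy classes of $H$ are countable. Then $H$ has an open Abelian subgroup, $H'$ is countable, and for every permutation $\pi$ the map*
$$(h_1,\dots,h_r)\mapsto h_{\pi(1)}\cdots h_{\pi(r)}(h_1\cdots h_r)^{-1}$$
*is locally constant on $H^r$.*

*Proof.* (a) Passing to the normal core, let $H_0$ be a normal such subgroup and put $N=H_0'$. For $h\in G$, the set $C_h=\{g:[g,h]\in N\}$ is an $F_\sigma$ subgroup. If it contains $H_0$, it is open, hence closed, and so contains $\overline{H_0}$. This applies to every $h\in H_0$. By the symmetry of the relation $[g,h]\in N$, it then applies to every $h\in\overline{H_0}$. So $\overline{H_0}$ has commutator subgroup $N$. It is normal, closed and of finite index, hence open.

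(b) We have $H=\bigcup_i C_H(U_i)$, so some $C_H(U_i)$ is open by Baire's theorem. Then $U_i\cap C_H(U_i)$ generates an open Abelian subgroup $A$. The normal closure of a transversal of $A$ is countable and has Abelian quotient, so $H'$ is countable.

Finally, replace each $h_j$ by $h_ja_j$, with $a_j$ in the open subgroup $A\cap\bigcap_l C_H(h_l)$. Both products are multiplied on the right by $a_1\cdots a_r$, so their quotient is unchanged. ∎

The last assertions of Theorem A follow from the equivalence and this lemma. Condition (3) yields an open Abelian subgroup. This subgroup is all of $G$ if $G$ is connected, and has finite index if $G$ is compact. Conversely, virtually Abelian groups satisfy (3).

## 3. Finite conjugacy classes

The next lemma adapts the coin-tossing idea behind the Ornstein–Mineka coupling and [M]. We toss a coin only when the current position commutes with $x$ modulo a given subgroup.

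**Lemma 3.1.** *Let $M\subseteq G_s$ be a countable normal subgroup of $G$. If $x\in G_p$ and $xM$ has a finite conjugacy class in $G/M$, then $x\in G_s$. If moreover $M=\{e\}$, then $D_n(x)=O(n^{-1/2})$, and the decay is exponential when $x$ has finite order.*

*Proof.* Choose $k$ with $\xi=\mu^k\wedge x^{-1}\mu^k\neq0$. Then $\mu^k\ge\frac12(\xi+x\xi)$. Take i.i.d. pairs $(I_j,Y_j)$ with
$$\mathbb P(I_j=1,Y_j\in\cdot)=\xi,\qquad \mathbb P(I_j=0,Y_j\in\cdot)=\mu^k-\tfrac12(\xi+x\xi),$$
and independent fair bits $\varepsilon_j,\varepsilon_j'\in\{0,1\}$. Let $C=\{g:[g,x]\in M\}$. This is a Borel subgroup of finite index containing $x$ and $M$.

Put $W_0=e$. Recursively, call $j$ *active* if $W_{j-1}\in C$ and $I_j=1$, and set
$$\begin{aligned}
L_j&=x^{\varepsilon_j}Y_j,&W_j&=W_{j-1}Y_j&&\text{if $j$ is active},\\
L_j&=x^{I_j\varepsilon'_j}Y_j,&W_j&=W_{j-1}L_j&&\text{otherwise}.
\end{aligned}$$
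Given the past, $L_j$ has law $\mu^k$. So $R_m=L_1\cdots L_m$ is a $\mu^k$-walk.

Let $V_m$ be the number of active $j\le m$, and let $U_m$ be the sum of $\varepsilon_j$ over these $j$. Induction gives
$$R_m\in x^{U_m}W_mM.\tag{3.1}$$
The sequence $W$ and the active set do not depend on $(\varepsilon_j)$. Thus, given $(V_m,W_m)$, the law of $U_m$ is $\mathrm{Bin}(V_m,\frac12)$.

The cosets $CW_m=CR_m$ form a finite Markov chain. Its transition matrix is doubly stochastic, so it has no transient states. Hence there are $\ell$ and $\beta>0$ such that, given any past, one of the next $\ell$ indices is active with probability at least $\beta$. So $V_m$ stochastically dominates $\mathrm{Bin}(\lfloor m/\ell\rfloor,\beta)$. In particular, $\mathbb P(V_m<cm)$ is exponentially small for some $c>0$.

Let $t(v)$ be the total variation norm of the difference between the laws of $x^U$ and $x^{U+1}$, where $U\sim\mathrm{Bin}(v,\frac12)$. Then
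$$t(v)\le2\max_i\binom vi2^{-v}=O\big((v+1)^{-1/2}\big).$$
If $x$ has finite order, $t(v)$ decays exponentially. By (3.1), every Borel $f$ with $|f|\le1$ that is constant on cosets of $M$ satisfies
$$|\mathbb Ef(xR_m)-\mathbb Ef(R_m)|\le\mathbb E\,t(V_m).$$
If $M=\{e\}$, this bounds $D_{km}(x)$, and monotonicity gives the stated rates. In general, (2.1) lets us take $f=f_{km}$ for a tail event $A$. Letting $m\to\infty$ gives $P_x(A)=P_e(A)$, so $x\in G_s$. ∎

This proves Theorem B(1) for finite conjugacy classes, and the "if" part of B(3).

## 4. The remaining positive results

Assume condition (3) of Theorem A and fix $\mu$. We replace $G$ by the closed subgroup generated by $\operatorname{supp}\mu$, which contains $G_p$ and inherits (3). By Lemma 2.1(a), choose an open normal subgroup $H$ of finite index with $N=H'$ countable. Then $N$ is normal in $G$. Conjugacy classes of $H$ lie in cosets of $N$, so Lemma 2.1(b) applies to $H$.

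**Lemma 4.1.** $N\subseteq G_s$.

*Proof.* We first show that $N\subseteq G_p$. Let $\Sigma$ be the monoid generated by $\operatorname{supp}\mu$. By (G3), $\Gamma=\Sigma\Sigma^{-1}$ is a dense subgroup of $G$.

The group $\Gamma\cap H$ is generated by $\Sigma\cap H$. Indeed, let $d=[G:H]$. If $u,v\in\Sigma$ and $uv^{-1}\in H$, then $uv^{-1}=u^d(vu^{d-1})^{-1}$, and both $u^d$ and $vu^{d-1}$ lie in $\Sigma\cap H$. Moreover $\Gamma\cap H$ is dense in $H$ and the commutator map is locally constant, so $N=(\Gamma\cap H)'$.

Let $z\in N\setminus\{e\}$. Then $z\in\langle s_1,\dots,s_t\rangle'$ for some $s_i\in\Sigma\cap H$. Let $\mathbf e_i$ be the standard basis of $\mathbb Z^t$. The subgroup of $H\times\mathbb Z^t$ generated by the $(s_i,\mathbf e_i)$ is virtually nilpotent and contains $(z,0)$. By (G3), $(z,0)=\tilde u\tilde v^{-1}$ for two positive words $\tilde u,\tilde v$ in these generators. The second coordinate shows that the two words are rearrangements of each other. Thus
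$$z=h_{\pi(1)}\cdots h_{\pi(r)}(h_1\cdots h_r)^{-1},\qquad h_i\in H\cap\operatorname{supp}\mu^{n_i},$$
for some permutation $\pi$ and integers $n_i$.

Take independent $Z_i\sim\mu^{n_i}$. By local constancy,
$$Z_{\pi(1)}\cdots Z_{\pi(r)}=zZ_1\cdots Z_r$$
with positive probability. Both products of the $Z_i$ have law $\mu^{n}$, where $n=\sum n_i$. Hence $D_n(z)<2$.

Now let $M=\bigcap_{g\in G}g(N\cap G_s)g^{-1}$. If $M\ne N$, then (G2) gives $z\in N\setminus M$ such that $zM$ has a finite conjugacy class in $G/M$. Every conjugate of $z$ lies in $N\subseteq G_p$, and hence in $G_s$ by Lemma 3.1. So $z\in M$, a contradiction. ∎

Let $0=\tau_0<\tau_1<\cdots$ be the times at which $S_n\in H$. They are finite a.s., and the excursions $\zeta_j=(X_{\tau_{j-1}+1},\dots,X_{\tau_j})$ are i.i.d. Since $H/N$ is Abelian,
$$(\tau_j,\,S_{\tau_j}N)\text{ is a symmetric function of }\zeta_1,\dots,\zeta_j.\tag{4.1}$$

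**Proof of (3)⇒(2) in Theorem A.** For $A\in\mathcal T$ we have $1_A=\limsup_j f_{\tau_j}(S_{\tau_j})$ a.s. By (2.1), Lemma 4.1 and (4.1), the right side is invariant under finite permutations of the excursions. The Hewitt–Savage law gives $P_e(A)\in\{0,1\}$. ∎

**Proof of the remaining case of Theorem B(1).** A finite-index subgroup with finite commutator subgroup lies in the term $F_1$ of the FC-central series. So $G$ is FC-hypercentral and condition (3) holds.

Let $x\in G_p$. By monotonicity of $D_n$, we may replace $\mu$ by a power and assume $\xi=\mu\wedge x^{-1}\mu\ne0$. Make the reductions above for this $\mu$, now with $N$ finite.

Let $u$ be the uniform measure on $N$. It commutes with $\delta_x$. The elements of $N$ lie in $G_p$ and have finite order and finite conjugacy classes. By Lemma 3.1, $\|u\mu^n-\mu^n\|$ is exponentially small.

Write $\phi\cdot\mu$ for the measure with density $\phi$ with respect to $\mu$. We claim that for bounded Borel $\phi$ with $\int\phi\,d\mu=0$,
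$$\|u\,(\phi\cdot\mu)\,\mu^{n-1}\|=O(n^{-1/2}).\tag{4.2}$$
The norm is the supremum of $\mathbb E[\phi(X_1)f(S_n)]$ over Borel $f$ with $|f|\le 1$ that are constant on cosets of $N$.

Let $J=\max\{j:\tau_j\le n\}$ and $\phi_j=\phi(X_{\tau_{j-1}+1})$. The $\phi_j$ are i.i.d., bounded and centered. By (4.1), permuting the first $j$ excursions preserves the event $\{J=j\}$, and preserves $f(S_n)$ on that event. So for $j\ge1$,
$$\mathbb E[\phi_1f(S_n);J=j]=\mathbb E\Big[\frac{\phi_1+\dots+\phi_j}{j}f(S_n);J=j\Big].$$
The finite-chain argument in Lemma 3.1 gives $c>0$ such that $\mathbb P(J<cn)$ is exponentially small. By Doob's inequality,
$$|\mathbb E[\phi_1f(S_n)]|\le\|\phi\|_\infty\,\mathbb P(J<cn)+\frac1{cn}\,\mathbb E\max_{j\le n}|\phi_1+\dots+\phi_j|=O(n^{-1/2}).$$
This proves (4.2).

Put $\nu=\xi/\|\xi\|$. Both $\nu-\mu$ and $x\nu-\mu$ have bounded centered densities with respect to $\mu$. Therefore, up to errors of norm $O(n^{-1/2})$,
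$$x\mu^n\approx xu\mu^n\approx xu\nu\mu^{n-1}=u(x\nu)\mu^{n-1}\approx u\mu^n\approx\mu^n.\qquad∎$$

## 5. Necessity in Theorem A

We prove (1)⇒(3).

First suppose that $G$ is not FC-hypercentral. Then it has a nontrivial quotient in which all nontrivial conjugacy classes are infinite. This quotient has a countable subgroup with the same property: start from a nontrivial element and repeatedly adjoin countably many conjugating elements. Lifting generators gives a countable subgroup $\Gamma\le G$ that is not FC-hypercentral.

By [FHTV, Theorem 1], such a group carries a fully supported $\mu$ with a nonconstant bounded harmonic function $f$. Full support gives $\Gamma\subseteq G_p$. If $f(x)\neq f(e)$, then $D_n(x)\ge|f(x)-f(e)|/\|f\|_\infty$ for all $n$. So (1) fails.

Next, if $\Delta$ has finite index, then it is open, and $\Delta'$ is countable by Lemma 2.1(b). It therefore remains to prove the following.

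**Proposition 5.1.** *If $\Delta$ has infinite index, there are $\mu$ and $x\in G_p(\mu)$ with $D_n(x)\ge\frac12$ for all $n$.*

The idea is that a generic step leaves a permanent record of the coset of $\Delta$ from which it was taken.

*Proof.* Since $\Delta\ne G$, the group $G$ is not discrete, so it has no isolated points. Choose $a_0=e,a_1,a_2,\dots$ in distinct cosets of $\Delta$, and let $B$ be the countable group they generate.

*Step 1: generic steps.* Mycielski's theorem [K, Theorem 19.1] says that, given countably many meagre subsets of finite powers of a nonempty perfect Polish space, there is a Cantor set whose tuples of distinct points avoid them all.

There are countably many group words $w(t_1,\dots,t_m)$ with coefficients in $B$. For each, the boundary of the closed set $\{w=e\}\subseteq G^m$ is nowhere dense. We obtain a Cantor set $K\subseteq G\setminus B$ with the following property.

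> (∗) An equation with coefficients in $B$ that holds at a tuple of distinct points of $K$ holds on a neighborhood of that tuple in $G^m$.

Call a sequence in $(B\cup K)^n$ *simple* if no point of $K$ occurs in it twice. Suppose that $(g_i)$ and $(g_i')$ are simple, that $g_1=k\in K$ and $x\in B$, and that
$$g_1\cdots g_n=xg_1'\cdots g_n'.$$
We claim that
$$xg_1'\cdots g_{j-1}'\in\Delta\quad\text{for some }j\in\{1,\dots,n\}.\tag{5.1}$$

If $k$ did not occur among the $g_i'$, the equation would determine $k$ from the other entries. This contradicts (∗), because $k$ is not isolated. So $k=g_j'$ for a unique $j$. The equation then reads $kb=akb'$, where $a=xg_1'\cdots g'_{j-1}$ and the words $a,b,b'$ do not involve $k$. By (∗), $vkb=avkb'$ for all $v$ near $e$. Comparing the two equations gives $va=av$. Thus $a$ has open centralizer, which proves (5.1).

*Step 2: a walk that is transient modulo $\Delta$.* Let $\kappa$ be a nonatomic probability measure on $K$. Let $u_l$ be uniform on $\{a_0,\dots,a_{2^l-1}\}$, and put
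$$\mu=\frac12\kappa+\frac12\sum_{l\ge1}\big(l^{-1/2}-(l+1)^{-1/2}\big)u_l .$$
Generate each step by first choosing a component of this mixture. The probability that none of the first $j$ steps uses a $u_l$ with $l\ge j$ is at most $e^{-\sqrt j/2}$. If some step does, condition on all the other steps. Since $\Delta$ is normal, at most one value of that step puts $gS_j$ in $\Delta$. Hence
$$\sup_g\mathbb P(gS_j\in\Delta)\le e^{-\sqrt j/2}+2^{-j},$$
which is summable in $j$.

For fixed $j$, the events $\{a_iS_j\in\Delta\}$ are disjoint, so their probabilities tend to zero as $i\to\infty$. By dominated convergence, some $x=a_i$ satisfies
$$\sum_{j\ge0}\mathbb P(xS_j\in\Delta)\le\tfrac14 .$$
Both $e$ and $x$ are atoms of $\mu$, so $x\in G_p$.

*Step 3: separation.* Let $E_n$ be the set of products of simple sequences of length $n$ whose first entry is in $K$. It is $\sigma$-compact, hence Borel. The sequence of steps is a.s. simple, so $\mathbb P(S_n\in E_n)\ge\frac12$. By (5.1), $\mathbb P(xS_n\in E_n)\le\frac14$. Thus $D_n(x)\ge\frac12$. ∎

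This completes the proof of Theorem A.

## 6. The lower bounds in Theorem B

Let $\Phi$ be the normal subgroup of elements of $G$ with finite conjugacy class. Bars denote images in $G/\Phi$. All measures in this section are countably supported, so the topology plays no role.

We replace the Cantor set of Section 5 by a finite random set. Its elements play a role similar to the switching elements of [FHTV]. The first lemma draws on ideas from the study of commuting probabilities by P. M. Neumann [N2] and Tointon [To].

**Lemma 6.1.** *Suppose $G$ has no finite-index subgroup with finite commutator subgroup. Let $F\subseteq G$ be finite and $\delta>0$. There are a subgroup $\Gamma\supseteq F$ and a finitely supported probability measure $\lambda$ on $\Gamma$ such that, with*
$$\gamma(c)=\sup_{g\in\Gamma}\lambda\{k:k^{-1}ck=g\},$$
*the following hold:*

*(i) every atom of $\lambda$ has mass at most $\delta$;*

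*(ii) $\gamma(c)\le\delta$ for $c\in F\setminus\Phi$;*

*(iii) $\int\gamma(ukv)\,\lambda(dk)\le\delta$ for all $u,v\in\Gamma$.*

*Proof.* Fix an integer $m\ge\max(2,4/\delta)$. Let $X$ be the set of elements with at most $m^2$ conjugates in $G$. It is symmetric and contains $e$.

Finitely many left translates of $X$ cannot cover $G$. Otherwise $\langle X\rangle$ would have finite index and would equal $F_0X$ for a finite $F_0\subseteq\langle X\rangle$. Then $\langle X\rangle=X^s$ for some $s$, so its conjugacy classes would have size at most $m^{2s}$. By (G4) this contradicts the hypothesis.

We can therefore choose $g_1,\dots,g_m$ with $g_i^{-1}g_j\notin X$ for $i\ne j$. Choose a finitely generated $\Gamma\supseteq F\cup\{g_1,\dots,g_m\}$ in which each such $g_i^{-1}g_j$, and each element of $F\setminus\Phi$, has more than $m^2$ conjugates. Let $Y$ be the set of elements of $\Gamma$ with at most $m$ conjugates in $\Gamma$. Then the sets $g_iY$ are disjoint.

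We will find $\lambda$ such that
$$\lambda(gL)\le\frac2m\quad\text{whenever }[\Gamma:L]>m,\qquad\qquad\lambda(Yg)\le\frac2m,\tag{6.1}$$
for all $g\in\Gamma$. Fix a finite symmetric generating set of $\Gamma$ containing the $g_i$, and let $T$ be its ball of radius $m$. Each set $E$ appearing in (6.1) has $m$ disjoint left translates by elements of $T$. For cosets, this follows from connectedness of the Schreier graph. So $\lambda(E)\le 2/m$ as soon as
$$|\lambda(tE)-\lambda(E)|\le1/m\qquad(t\in T).\tag{6.2}$$

If $\Gamma$ is amenable, the uniform measure on a suitable Følner set satisfies (6.2) for all $E$.

If $\Gamma$ is not amenable, take $\lambda=\sigma^s$, where $\sigma$ is the step law of the lazy simple random walk. For any subgroup $L$, the Markov operator $P$ of $\sigma$ on $\ell^2(\Gamma/L)$ satisfies $0\le P\le1$. The function $\psi=P^s1_{\{L\}}$ satisfies $\psi(gL)=\lambda(gL)$, and
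$$\tfrac12\sum_t\sigma(t)\|t\psi-\psi\|_2^2=\langle(1-P)\psi,\psi\rangle\le\max_{0\le y\le1}(1-y)y^{2s}\le\frac1{2s}.$$
So for large $s$, (6.2) holds for all cosets of all subgroups. This gives the first bound in (6.1).

For the second bound, let $\Phi(\Gamma)\supseteq Y$ be the normal subgroup of elements with finite $\Gamma$-conjugacy class. If it had finite index, it would be finitely generated, its center would have finite index, and $\Gamma$ would be amenable. So it has infinite index, and the second bound follows from the first.

Now (6.1) with $L=\{e\}$ gives (i). The set $\{k:k^{-1}ck=g\}$ is empty or a left coset of $C_\Gamma(g)$ with $g$ conjugate to $c$. Hence $\gamma(c)\le2/m$ for $c\notin Y$, which gives (ii). Finally $\{k:ukv\in Y\}=Yu^{-1}v^{-1}$, so the integral in (iii) is at most $4/m$. ∎

**Lemma 6.2.** *Let $G$ be as in Lemma 6.1 and let $x\notin\Phi$. Let $\alpha$ be a finitely supported probability measure, let $0<p<1$, and suppose $(1-p)^n\le p/16$. Then there is a finitely supported probability measure $\kappa$ such that $\mu=(1-p)\alpha+p\kappa$ satisfies $D_n^\mu(x)\ge p/2$.*

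*Proof.* Choose $\ell$ with $n^2/\ell\le p/16$. Consider words in the alphabet consisting of $\operatorname{supp}\alpha$ and formal variables $t_1,\dots,t_\ell$. Let $\mathcal W$ be the finite set of words of length $n$ that contain at least one variable and repeat no variable. Let $h(w)\in G$ be the product of the letters of $w$ before its first variable.

We claim that some $\mathbf k=(k_1,\dots,k_\ell)\in G^\ell$ satisfies
$$w(\mathbf k)=x\,w'(\mathbf k)\ \Longrightarrow\ h(w)\Phi=x\,h(w')\Phi\qquad(w,w'\in\mathcal W).\tag{6.3}$$

Apply Lemma 6.1 with $\delta<|\mathcal W|^{-2}$ and with $F$ containing $x$, $\operatorname{supp}\alpha$ and all the elements $h(w)^{-1}xh(w')$. Choose the $k_i$ independently with law $\lambda$. Fix $w,w'$ with $h(w)^{-1}xh(w')\notin\Phi$, and let $t_i$ be the first variable of $w$. Write $w(\mathbf k)=h(w)k_ib$.

If $t_i$ does not occur in $w'$, the equation in (6.3) has probability at most $\delta$ by (i).

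Otherwise write $w'(\mathbf k)=ak_ib'$. The equation becomes
$$k_i^{-1}ck_i=b(b')^{-1},\qquad c=h(w)^{-1}xa,$$
where $a,b,b'$ do not involve $k_i$. Its probability is therefore at most $\mathbb E\gamma(c)$. If $t_i$ is the first variable of $w'$, then $c\in F\setminus\Phi$ and (ii) applies. If it is not, then $c=uk_jv$ for some $j$, with $u,v$ not involving $k_j$, and (iii) applies.

In every case the probability is at most $\delta$. A union bound proves the claim.

Fix such a $\mathbf k$ and put $\kappa=\ell^{-1}\sum_i\delta_{k_i}$. Form an infinite random word $\omega$ with independent letters, each drawn from $\alpha$ with probability $1-p$ and uniformly from the variables otherwise. Its prefix $\omega_n$ of length $n$ satisfies $\omega_n(\mathbf k)\sim\mu^n$ and
$$\eta:=\mathbb P(\omega_n\notin\mathcal W)\le(1-p)^n+n^2/\ell\le p/8.$$

The law of $h(\omega)\Phi$ is $\rho=p\sum_{j\ge0}(1-p)^j\bar\alpha^j$. We have
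$$(\rho-\bar x\rho)\big(\delta_{\bar e}-(1-p)\bar\alpha\big)=p(\delta_{\bar e}-\delta_{\bar x}),$$
so $\|\rho-\bar x\rho\|\ge p$. Choose $Q\subseteq G/\Phi$ with $\rho(Q)-(\bar x\rho)(Q)\ge p/2$, and let
$$E=\{w(\mathbf k):w\in\mathcal W,\ h(w)\Phi\in Q\}.$$
Then $\mu^n(E)\ge\rho(Q)-\eta$. By (6.3), $(x\mu^n)(E)\le(\bar x\rho)(Q)+\eta$. Thus $D_n^\mu(x)\ge p-4\eta\ge p/2$. ∎

To exclude exponential decay, one new element is enough.

**Lemma 6.3.** *Let $G$ be any group and let $x\notin\Phi$. Let $\alpha\ge\frac14(\delta_e+\delta_x)$ be a finitely supported probability measure, let $n\ge1$, and put $p=1/(16n^2)$. Then for some $k\in G$, the measure $\mu=(1-p)\alpha+p\delta_k$ satisfies $D_n^\mu(x)\ge p/16$.*

*Proof.* Let $V=(\operatorname{supp}\alpha)^{n+1}$. Choose $k$ such that $VkV\cap V=\emptyset$, and such that $akb=a'kb'$ with $a,b,a',b'\in V$ implies $a\Phi=a'\Phi$. The excluded $k$ lie in finitely many cosets of the trivial subgroup and of centralizers of elements outside $\Phi$. So $k$ exists by (G4).

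Expand $(\delta_e-\delta_x)\mu^n$ according to the number of factors $\delta_k$. The terms with no such factor are carried by $V$. Those with at least two have total norm at most $n^2p^2$. Those with exactly one are carried by $VkV$, and the map $akb\mapsto a\Phi$ sends their sum to $p(1-p)^{n-1}\beta$, where
$$\beta=(\delta_{\bar e}-\delta_{\bar x})\sum_{j=0}^{n-1}\bar\alpha^j .$$
Since $D_n^\alpha(x)\le D_1^\alpha(x)\le\frac32$, we have
$$2\|\beta\|\ge\|\beta(\delta_{\bar e}-\bar\alpha)\|=\|(\delta_{\bar e}-\delta_{\bar x})(\delta_{\bar e}-\bar\alpha^n)\|\ge2-D_n^\alpha(x)\ge\tfrac12 .$$
As $(1-p)^{n-1}\ge\frac12$, we get $D_n^\mu(x)\ge p/8-n^2p^2=p/16$. ∎

**Proof of B(2) and the "only if" part of B(3).** Let $\mu_0=\frac12(\delta_e+\delta_x)$. If $x$ has infinite order, then $D_n^{\mu_0}(x)=2\max_i\binom ni2^{-n}\ge2/(n+1)$, so the decay is not exponential. It remains to treat $x\notin\Phi$.

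We construct finitely supported probability measures $\mu_j=(1-p_j)\mu_{j-1}+p_j\kappa_j$ and increasing integers $n_j$ such that
$$p_1\le\frac14,\qquad p_{j+1}\le\frac{p_j}{256\,n_j},\qquad D_{n_j}^{\mu_j}(x)\ge\frac{p_j}{16}.$$
The first two conditions give $\sum p_j\le\frac12$, so $\mu_j\ge\frac12\mu_0$ throughout. The choices are made as follows.

- For B(2), choose $p_j$ first. Then take $n_j$ so large that Lemma 6.2 applies and $r_{n_j}\le p_j/j$.
- For B(3), take $n_j$ large, put $p_j=1/(16n_j^2)$, and use Lemma 6.3.

The $\mu_j$ converge in norm to a countably supported $\mu\ge\frac12\mu_0$, so $x\in G_p(\mu)$. Since $\|\mu-\mu_j\|\le4p_{j+1}$,
$$D_{n_j}^\mu(x)\ge\frac{p_j}{16}-2n_j\|\mu-\mu_j\|\ge\frac{p_j}{32}.$$
This is at least $j\,r_{n_j}/32$ in the first case, and at least $1/(512n_j^2)$ in the second. ∎

This completes the proof of Theorem B.

## 7. The sharp constant on Abelian groups

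Let $G$ be Abelian and let $\Pi:L^2_0(\mu)\to\mathcal A$ be the orthogonal projection. For $\phi\in L_0^2(\mu)$, put $M_n\phi=(\phi\cdot\mu)\mu^{n-1}$.

We use the Hoeffding decomposition, in the spirit of Dembo, Kagan and Shepp [DKS]. For Borel $f$ with $|f|\le1$, the symmetric function $f(S_n)$ of the steps has an orthogonal expansion
$$f(S_n)=\mathbb Ef(S_n)+\sum_{\emptyset\ne I\subseteq\{1,\dots,n\}}h_{|I|}\big((X_i)_{i\in I}\big),\qquad \|h_r\|_2^2\le\binom nr^{-1}.$$
Conditioning on $X_1,\dots,X_k$ retains exactly the terms with $I\subseteq\{1,\dots,k\}$. So for fixed $k$, uniformly in $f$,
$$\mathbb E[f(S_n)\mid X_1,\dots,X_k]-\mathbb Ef(S_n)=\sum_{i=1}^kh_1(X_i)+O_{L^2}(1/n).\tag{7.1}$$
The left side is a function of $S_k$. Also
$$\int f\,dM_n\phi=\mathbb E[\phi(X_1)f(S_n)]=\langle\phi,h_1\rangle.\tag{7.2}$$

**Lemma 7.1.** *For every $\phi\in L^2_0(\mu)$, we have $\sqrt n\,\|M_n\phi\|\to\sqrt{2/\pi}\,\|\Pi\phi\|_2$.*

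*Proof.* By linearity and the triangle inequality, it suffices to treat the cases $\phi\in\mathcal A$ and $\phi\perp\mathcal A$.

By symmetry, the density of $M_n\phi$ with respect to $\mu^n$, evaluated at $S_n$, is $\mathbb E[\frac1n\sum_{i\le n}\phi(X_i)\mid S_n]$. If $\phi\in\mathcal A$, the conditioning has no effect, so
$$\sqrt n\,\|M_n\phi\|=\mathbb E\Big|n^{-1/2}\sum_{i\le n}\phi(X_i)\Big|.$$
The central limit theorem and uniform integrability give the limit.

Now let $\phi\perp\mathcal A$. For each $n$, take $f$ to be the sign of this density and put $b_n=\sqrt n\,h_1$. Then $\|b_n\|_2\le1$, and $\sqrt n\|M_n\phi\|=\langle\phi,b_n\rangle$ by (7.2). By (7.1), for each $k$ the distance from $\sum_{i\le k}b_n(X_i)$ to the closed subspace $L^2(\sigma(S_k))$ tends to zero. So every weak limit point of $(b_n)$ lies in $\mathcal A$. Weak compactness gives $\langle\phi,b_n\rangle\to0$. ∎

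**Proof of Theorem C.** For $\psi\in L_0^2(\mu^k)$, define $\psi^\flat\in L_0^2(\mu)$ by $\psi^\flat(X_1)=k\,\mathbb E[\psi(S_k)\mid X_1]$. Multiply (7.1) by $\psi(S_k)$, take expectations and use (7.2). This gives
$$\|(\psi\cdot\mu^k)\mu^{n-k}-M_n\psi^\flat\|=O(1/n).\tag{7.3}$$
In particular, $\|(\psi\cdot\mu^k)\mu^{n-k}\|=O(n^{-1/2})$.

Let $x\in G_s$ and $\partial_x=\delta_x-\delta_0$. Choose $k$ with $\xi=\mu^k\wedge\delta_{-x}\mu^k\ne0$. Let $\nu$ be any probability measure with bounded density with respect to $\xi$. Both $\mu^k-\nu$ and $\partial_x\nu$ have bounded centered densities with respect to $\mu^k$. By Lemma 3.1 and (7.3),
$$\|\partial_x\mu^n-\partial_x\nu\mu^{n-k}\|\le\|\partial_x\mu^{\lfloor n/2\rfloor}\|\;\|(\mu^k-\nu)\mu^{\lceil n/2\rceil-k}\|=O(1/n).$$

Write $\partial_x\nu=\psi\cdot\mu^k$ and set $a_x=\Pi\psi^\flat$. The last estimate, (7.3) and Lemma 7.1 yield
$$\|\partial_x\mu^n-M_na_x\|=o(n^{-1/2}).\tag{7.4}$$
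Lemma 7.1 now gives the asserted limit. It also shows that (7.4) determines $a_x\in\mathcal A$ uniquely, so $a_x$ does not depend on $k$ or $\nu$.

For $x,y\in G_s$ we have $\partial_{x+y}=\partial_x+\partial_y+\partial_x\partial_y$. Splitting $\mu^n$ into two halves gives $\|\partial_x\partial_y\mu^n\|=O(1/n)$. Uniqueness in (7.4) then gives $a_{x+y}=a_x+a_y$.

Finally, for $a\in\mathcal A$,
$$\langle a,a_x\rangle=\langle a,\psi^\flat\rangle=\mathbb E[\psi(S_k)A_k(S_k)]=\int\big(A_k(s+x)-A_k(s)\big)\,\nu(ds).$$
Since $\nu$ may be any normalized restriction of $\xi$, (1.1) follows. This identity determines $\langle a,a_x\rangle$ for every $a\in\mathcal A$, so it characterizes $a_x$. ∎
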